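# Unification in EL with general TBoxes is Σ₂ᵖ-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Unification in the description logic EL is known to be NP-complete if the background ontology is empty or cycle-restricted. Whether it is decidable for arbitrary general TBoxes has been open since 2012. We prove that it is decidable, and that it is Σ₂ᵖ-complete. The upper bound also allows role hierarchies and transitive roles. The lower bound needs only one role and no role axioms. For every fixed ontology the problem is in NP.

## 1. Introduction

### The problem

EL *concepts* are the finite terms

$$C ::= \top \mid A \mid C\sqcap C \mid \exists r.C,$$

where $A$ is a concept name and $r$ is a role. An interpretation assigns subsets of its domain to concept names and binary relations to roles. The concept $\top$ denotes the domain, $\sqcap$ is intersection, and $\exists r.C$ denotes the elements with an $r$-successor in $C$. Concept names are divided into *constants* and *variables*. A concept without variables is *ground*.

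A *general TBox* is a finite set of inclusions between ground concepts. An $\mathcal{ELH}_{R^+}$ *ontology* $\mathcal O$ may also contain inclusions between roles, and may declare roles transitive. We write $C\sqsubseteq D$ if $C$ is contained in $D$ in every model of $\mathcal O$, and $C\equiv D$ if this holds in both directions. The relation $\sqsubseteq$ is decidable in polynomial time [3].

A *unification problem* $\Gamma$ is a finite set of constraints $C\sqsubseteq^? D$. An equation counts as two constraints. A *unifier* is a substitution $\sigma$ of concepts for variables such that $\sigma C\sqsubseteq\sigma D$ for every constraint. The decision problem asks, given $\mathcal O$ and $\Gamma$, whether a unifier exists.

### Previous results

- Baader and Morawska [6] proved NP-completeness without a background ontology.
- Baader, Borgwardt and Morawska proved NP-completeness for *cycle-restricted* TBoxes [1] and cycle-restricted $\mathcal{ELH}_{R^+}$ ontologies [2]. These are the ontologies that entail no subsumption $C\sqsubseteq\exists r_1\cdots\exists r_k.C$ with $k\ge1$. Their algorithms search for *local* unifiers, which are built from pieces of the input. This is incomplete without the restriction, and they left the general case open.
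- Baader, Fernández Gil and Morawska [5] handled arbitrary TBoxes by changing the notion of solution. Their *hybrid* unifiers may be cyclic definitions, read as greatest fixed points. That problem is NP-complete, but a hybrid unifier need not yield an ordinary one.
- Later work on the variant without $\top$, by Baader and Fernández Gil [4], still assumes the cycle restriction.

To my knowledge, the unrestricted problem was only known to be NP-hard and recursively enumerable. For comparison, a recent preprint of Pawlowski [12] shows that adding Boolean negation makes unification undecidable, even without an ontology.

### New results

**Theorem 1.**

1. Unifiability with respect to arbitrary $\mathcal{ELH}_{R^+}$ ontologies is decidable, and is in $\Sigma_2^p$. A unifiable instance has a unifier of role depth at most $2^{\mathrm{poly}(|\mathcal O|+|\Gamma|)}$.
2. The problem is $\Sigma_2^p$-hard, already with one role and TBoxes whose axioms have the forms $A\sqsubseteq B$ and $A\sqsubseteq\exists r.B$ for constants $A,B$.
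3. For every fixed ontology, the problem is in NP.

### Method and sources

Our setting resembles the treatment of formulas as processes by Zhu, Zhang and Zhang [17], which builds on work of Lüttgen and Vogler. They realise "always $p$" by a process that conjoins a fresh copy of $p$ after every visible step. They also characterise this process as a greatest post-fixed point, approximated by finite unfoldings.

A constraint such as $X\sqsubseteq^?\exists r.X$ likewise restarts a specification after every step. Here, however, the post-fixed point must be a finite term. All the overlapping copies must therefore end, compatibly, in concepts whose infinite behaviour is supplied by the ontology. Section 3 determines when this is possible. Section 4 uses finite unfoldings to reduce arbitrary unification problems to that question. No theorem of [17] is assumed.

Section 3 also uses three known combinatorial ideas.

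- Treating periodic and aperiodic stretches separately comes from the marker method of symbolic dynamics, due to Krieger and Boyle; see Salo and Törmä [13]. Van Gool, Marti and Sweering used an analysis of this kind for unification in the Boolean logic of "next"; see the announcement [10].
- Our markers are a one-sided variant of the window minima, or minimizers, of [14].
- Merging states two at a time is Černý's argument for synchronizing automata [7].

## 2. Two lemmas on subsumption

Fix $\mathcal O$ and $\Gamma$. It suffices to consider ground unifiers over their constants and roles. Indeed, any other concept name can be interpreted as the whole domain, and any other role as the identity. We may thus replace such names by $\top$ and such terms $\exists r.C$ by $C$. From now on, all ground concepts are over this finite signature.

Let $\mathcal B$ consist of $\top$ and all subconcepts occurring in $\mathcal O$. We call its elements *states* and put $b=|\mathcal B|$. Let $\mathcal G$ consist of the states, the constants, and all concepts $\exists r.B$ with $B\in\mathcal B$. For ground $C$, put

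$$\operatorname{tp}(C)=\mathop{\sqcap}\{G\in\mathcal G: C\sqsubseteq G\},\qquad
\operatorname{rk}(C)=\begin{cases}0&\text{if }C\in\mathcal B,\\ \text{the size of }C&\text{otherwise.}\end{cases}$$

Sizes are positive, and an empty conjunction is $\top$. Write $k^-=\max(k-1,0)$. Write $\trianglelefteq$ for the reflexive and transitive closure of the role inclusions.

The next two lemmas are variants of standard facts about EL (compare [1, 2, 11]). We prove the forms we need.

**Lemma 2 (descent).** If $C,D$ are ground and $C\sqsubseteq\exists r.D$, there is a ground $C'$ with

$$C\sqsubseteq\exists r.C',\qquad C'\sqsubseteq D,\qquad \operatorname{rk}(C')\le\operatorname{rk}(C)^-.$$

*Proof.* Define an interpretation $\mathcal U$ whose elements are the ground concepts. Put $C\in A^{\mathcal U}$ iff $C\sqsubseteq A$. Put $(C,C')\in r^{\mathcal U}$ iff $C\sqsubseteq\exists r.C'$ and $\operatorname{rk}(C')\le\operatorname{rk}(C)^-$. The role axioms hold in $\mathcal U$.

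By induction on $E$, if $C\in E^{\mathcal U}$ then $C\sqsubseteq E$. The converse holds when $E$ is a state or a subconcept of $C$, again by induction on $E$. In the case $E=\exists r.E'$, we have $\operatorname{rk}(E')\le\operatorname{rk}(C)^-$. So $(C,E')\in r^{\mathcal U}$, and $E'\in(E')^{\mathcal U}$ by induction.

Both sides of each concept inclusion of $\mathcal O$ are states, so $\mathcal U$ is a model of $\mathcal O$. Also $C\in C^{\mathcal U}$. Hence, for all ground $C$ and $E$,

$$C\in E^{\mathcal U}\iff C\sqsubseteq E.\tag{1}$$

Taking $E=\exists r.D$ proves the lemma. ∎

For a map $f$ on concepts and a concept $C$ that is not a variable, let $C[f]$ result from applying $f$ to the immediate subconcepts of $C$:

$$\top[f]=\top,\quad A[f]=A,\quad (C_1\sqcap C_2)[f]=f(C_1)\sqcap f(C_2),\quad (\exists s.C_1)[f]=\exists s.f(C_1).$$

**Lemma 3 (decomposition).** Let $C,D$ be ground. Then $C[\operatorname{tp}]\sqsubseteq\operatorname{tp}(C)$. Moreover, if $C\sqsubseteq\exists r.D$, one of the following holds:

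- (o) $C\sqsubseteq\exists r.B$ and $B\sqsubseteq D$ for some state $B$;
- (i) $C=C_1\sqcap C_2$, and $C_i\sqsubseteq\exists r.D$ for some $i$;
- (ii) $C=\exists s.C_1$, $s\trianglelefteq r$, and $C_1\sqsubseteq D$;
- (iii) $C=\exists s.C_1$, and $C_1\sqsubseteq\exists t.D$ for some transitive $t$ with $s\trianglelefteq t\trianglelefteq r$.

*Proof.* Add to $\mathcal U$ a new element $x$ with no incoming edges. Then (1) remains true for the old elements. Put $x$ in a constant $A$ iff $C[\operatorname{tp}]\sqsubseteq A$. For each role $r$, give $x$ the following $r$-successors:

- every state $B$ with $C[\operatorname{tp}]\sqsubseteq\exists r.B$;
- every ground concept $D$ satisfying (i), (ii) or (iii).

The role inclusions still hold. For transitivity of $r$, follow an $r$-edge from $x$ by another $r$-edge. A successor of the first kind leads to one of the first kind, because the successors of states in $\mathcal U$ are states. Case (i) leads to (i). Cases (ii) and (iii) lead to (iii) with $t=r$.

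We claim that $x$ satisfies $G\in\mathcal G$ iff $C[\operatorname{tp}]\sqsubseteq G$. In the induction on $G$, the only nontrivial case is $G=\exists r.B$, where $B$ is a state. If $C[\operatorname{tp}]\sqsubseteq G$, then $B$ is a suitable successor.

Conversely, let $D\sqsubseteq B$ be an $r$-successor of $x$. If it is of the first kind, we are done. In cases (i), (ii) and (iii) we get, respectively,

$$\operatorname{tp}(C_i)\sqsubseteq\exists r.B,\qquad \operatorname{tp}(C_1)\sqsubseteq B,\qquad \operatorname{tp}(C_1)\sqsubseteq\exists t.B,$$

since the right-hand sides lie in $\mathcal G$. Each gives $C[\operatorname{tp}]\sqsubseteq G$.

By the claim, the extension is a model of $\mathcal O$. Also $x$ satisfies $C$. For $C=C_1\sqcap C_2$, this is because $x$ has all the constants and successors of both $C_i$. For $C=\exists s.C_1$, it follows from (ii). The other cases are immediate.

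Thus $x$ satisfies every concept that subsumes $C$. Applied to members of $\mathcal G$, this gives the first assertion. Applied to $\exists r.D$, together with (1) and $C\sqsubseteq C[\operatorname{tp}]$, it gives the second. ∎

## 3. Graph systems

A *graph system* consists of:

- a finite directed graph with $n\ge1$ vertices, whose edges $(v,r,w)$ are labelled by roles;
- a set of states $L(v)$ and a ground concept $U(v)$ for each vertex $v$.

A *solution* assigns a ground concept $\pi(v)$ to each vertex so that

$$B\sqsubseteq\pi(v)\ \text{ for }B\in L(v),\qquad \pi(v)\sqsubseteq U(v),\qquad \pi(v)\sqsubseteq\exists r.\pi(w)\ \text{ for each edge }(v,r,w).$$

It is *exact* if $L(v)=\{B\in\mathcal B:B\sqsubseteq\pi(v)\}$ for every $v$.

Paths may repeat vertices and edges. There is an empty path $\varepsilon_v$ at each vertex $v$. A *cycle* is a nonempty closed path. For a path $p$ ending at $v$, write $L(p)=L(v)$ and $U(p)=U(v)$.

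For an edge $e=(v,r,w)$, call $B'\in L(w)$ an *$e$-successor* of $B\in L(v)$ if $B\sqsubseteq\exists r.B'$. A *run* over a path is a sequence of such steps along its edges. For sets of states, write $S\Rightarrow_e S'$ if every element of $S$ has an $e$-successor in $S'$.

Consider the following three conditions.

**(P0) Simulation.** Every $B\in L(v)$ satisfies $B\sqsubseteq U(v)$. For every edge $e$ from $v$ to $w$, we have $L(v)\Rightarrow_e L(w)$.

**(P1) Merging.** Consider the triples $(v,B,B')$ with $B,B'\in L(v)$. Let $W_0$ consist of those with $B=B'$. Obtain $W_{k+1}$ by adding to $W_k$ each triple $(v,B,B')$ with this property: for every edge $e$ from $v$ to any $w$, there are $e$-successors $B_1$ of $B$ and $B_1'$ of $B'$ with $(w,B_1,B_1')\in W_k$. The condition is that every triple belongs to some $W_k$.

**(P2) The condition for a cycle $u$ at $v$.** There is $B\in L(v)$ with a run over $u$ from $B$ to itself, such that every $B'\in L(v)$ has a run to $B$ over some power of $u$.

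Put $K=nb^3$.

**Theorem 4.**

1. If there is an exact solution, then (P0) and (P1) hold, and (P2) holds for every cycle.
2. If (P0) and (P1) hold, and (P2) holds for every cycle of length at most $K$, then there is a solution. Its role depth is at most exponential in the size of the system and the ontology.

### 3.1 Necessity

Let $\pi$ be exact. If $B\in L(v)$, then $B\sqsubseteq\pi(v)\sqsubseteq U(v)$. For an edge $(v,r,w)$ we also have $B\sqsubseteq\exists r.\pi(w)$. Lemma 2 gives a successor state, which lies in $L(w)$ by exactness. This proves (P0).

For (P1), we prove the following by induction on $\operatorname{rk}(g)$: if $B,B'$ are states and $B,B'\sqsubseteq g\sqsubseteq\pi(v)$, then $(v,B,B')$ lies in some $W_k$. Taking $g=\pi(v)$ then gives (P1).

For an edge $e=(v,r,w)$, Lemma 2 gives $g'\sqsubseteq\pi(w)$ with $g\sqsubseteq\exists r.g'$ and $\operatorname{rk}(g')\le\operatorname{rk}(g)^-$. If $g'$ is a state, it is a common $e$-successor of $B$ and $B'$. Otherwise $\operatorname{rk}(g')<\operatorname{rk}(g)$. Lemma 2, applied to $B$ and to $B'$, then gives $e$-successors $B_1,B_1'\sqsubseteq g'$, and the induction hypothesis applies to them. There are finitely many edges, so the induction step follows.

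For (P2), write $g\leadsto_e g'$ if $e=(v,r,w)$, $g\sqsubseteq\exists r.g'$ and $g'\sqsubseteq\pi(w)$. Compose these relations along nonempty paths. Suppose $g\leadsto_p g'$ and $h\sqsubseteq g$. Then:

- (a) $h\leadsto_p g'$.
- (b) $h\leadsto_p h'$ for some $h'\sqsubseteq g'$ with $\operatorname{rk}(h')\le\operatorname{rk}(h)^-$.
- (c) If $p$ starts at $v$, $h\in L(v)$ and $g'\in\mathcal B$, there is a run over $p$ from $h$ to $g'$.

Fact (a) is immediate. Fact (b) follows by applying Lemma 2 at each edge. In the situation of (c), this produces only states, which lie in the required sets $L(\cdot)$ by exactness. The last one can be replaced by $g'$.

Let $u$ be a cycle at $v$, and put $g_0=\pi(v)$. Then $g_0\leadsto_u g_0$. Given $g_j\leadsto_u g_j$, fact (b) gives $g_{j+1}\sqsubseteq g_j$ with $g_j\leadsto_u g_{j+1}$ and $\operatorname{rk}(g_{j+1})\le\operatorname{rk}(g_j)^-$. By (a), $g_{j+1}\leadsto_u g_{j+1}$, so the construction continues.

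For some $j\ge1$, the concept $B=g_j$ is a state, and $B\in L(v)$ by exactness. We have $B\leadsto_u B$ and $\pi(v)\leadsto_{u^j}B$. Fact (c) now gives (P2). ∎

### 3.2 Sufficiency

We construct a finite prefix-closed set $\mathcal T$ of paths, some of them called *terminal*, and sets $\lambda(p)\subseteq L(p)$ for $p\in\mathcal T$. They will have the following properties.

- **(T1)** Each $\varepsilon_v$ belongs to $\mathcal T$, is not terminal, and has $\lambda(\varepsilon_v)=L(v)$.
- **(T2)** If $p\in\mathcal T$ is terminal, $\lambda(p)$ is a singleton. Otherwise $pe\in\mathcal T$ and $\lambda(p)\Rightarrow_e\lambda(pe)$ for every edge $e$ extending $p$.
- **(T3)** If $ep\in\mathcal T$ for an edge $e$, then $p\in\mathcal T$ and $\lambda(ep)\subseteq\lambda(p)$. If moreover $p$ is terminal, so is $ep$.

Property (T3) says that each copy of the specification refines the copy started one step later.

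#### Step 1: these properties give a solution

For terminal $p\in\mathcal T$, let $\pi(p)$ be the element of $\lambda(p)$. For other $p\in\mathcal T$, put

$$\pi(p)=U(p)\sqcap\mathop{\sqcap}_{e\text{ extends }p}\exists r_e.\pi(pe),$$

where $r_e$ is the role of $e$. Induction from longer to shorter paths, using (P0) and (T2), gives

$$B\sqsubseteq\pi(p)\quad\text{for all }B\in\lambda(p).\tag{2}$$

A second such induction gives $\pi(ep)\sqsubseteq\pi(p)$ for $ep\in\mathcal T$. If $ep$ is terminal, then $\pi(ep)\in\lambda(p)$ by (T3), and (2) applies. Otherwise neither path is terminal, and we compare the two conjunctions term by term.

Put $\pi(v)=\pi(\varepsilon_v)$. The lower bounds hold by (T1) and (2), and the upper bound holds by definition. For an edge $e=(v,r,w)$,

$$\pi(v)\sqsubseteq\exists r.\pi(e)\sqsubseteq\exists r.\pi(\varepsilon_w).$$

So $\pi$ is a solution. It remains to construct $\mathcal T$ and $\lambda$.

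#### Step 2: merging all states in $K$ steps

There are sets $\alpha(p)\subseteq L(p)$, for $|p|\le K$, such that

$$\alpha(\varepsilon_v)=L(v),\qquad \alpha(p)\Rightarrow_e\alpha(pe)\ \text{ if }|p|<K,\qquad |\alpha(p)|=1\ \text{ if }|p|=K.$$

To see this, put a token on each state in $L(v)$. Move the tokens as the edges of a path from $v$ are revealed, keeping tokens on the same state together. Let $\alpha(p)$ be the set of occupied states.

The sequence $W_k$ stabilises by $k=nb^2$. So (P1) lets us make any two chosen tokens meet within $nb^2$ steps, while (P0) lets the others keep moving. After $b$ such phases, exactly one state is occupied, provided $L(v)\ne\emptyset$.

If $L(v)=\emptyset$, put $\alpha(p)=\emptyset$ for $|p|<K$. A path $p$ of length $K\ge n$ contains a cycle of length at most $K$. Hence $L(p)\neq\emptyset$ by (P2) and (P0). Take any singleton subset as $\alpha(p)$.

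#### Step 3: periodic stretches

A sequence of edges has *period* $q\ge1$ if entries at distance $q$ are equal. Let $\operatorname{per}(p)$ be the length of the longest suffix of $p$ having a period at most $K$. Then $\operatorname{per}(pe)\le\operatorname{per}(p)+1$.

Call a two-way infinite path with a period at most $K$ a *line*. By the theorem of Fine and Wilf [8], sequences with periods $q,q'$ that agree in $q+q'-\gcd(q,q')$ consecutive positions are equal. In particular:

$$\text{Two lines that agree in }2K\text{ consecutive positions are equal.}\tag{3}$$

For each line up to shift, choose a cycle $u$ forming one least period. Choose a closed run over $u$ as in (P2), and repeat it in both directions. The resulting run is invariant under every shift that fixes the line. We thus obtain a *canonical run* over every line, compatibly with shifts.

Suppose $\operatorname{per}(p)\ge2K$. By (3), the last $2K$ edges of $p$ extend to a unique line. Let $f_1,f_2,\dots$ be the edges that follow them on this line. Let $B_0,B_1,\dots$ be the states of the canonical run from that point on. Define

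$$\beta_k(p)=\{B\in L(p):\text{there is a run over }f_1\cdots f_k\text{ from }B\text{ to }B_k\}.$$

These sets depend only on the last $2K$ edges of $p$. They have three properties.

- **(B1)** $\beta_0(p)$ is a singleton, and $\beta_k(p)\subseteq\beta_{k+1}(p)$.
- **(B2)** $\beta_k(p)=L(p)$ for $k\ge(b+1)K$.
- **(B3)** If $\operatorname{per}(pe)>2K$, then $\beta_{k+1}(p)\Rightarrow_e\beta_k(pe)$.

For (B1), note that $\beta_0(p)=\{B_0\}$, and extend a run by one canonical step.

For (B2), use (P0) to reach the start of a copy of $u$ in fewer than $K$ steps. By (P2), we can then join the canonical run after some power of $u$. A least such power has exponent below $b$. Then follow the canonical run.

For (B3), statement (3) shows that $e=f_1$ and that $p$ and $pe$ determine the same line, shifted by one position.

#### Step 4: markers and labels

Fix a linear order on the paths of length $2K$, and let $\Omega$ be their number. For $p=e_1\cdots e_\ell$ and $2K\le i\le\ell$, the *window* at $i$ is $w_i=e_{i-2K+1}\cdots e_i$.

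Call $i$ a *marker* of $p$ if

$$3K\le i\le\ell\qquad\text{and}\qquad w_i<w_j\ \text{ for all }j\text{ with }i-K\le j<i.$$

Whether a position $i\ge3K$ is a marker depends only on the $3K$ edges ending there.

Put $J=(b+5)K$. Call $p$ *terminal* if either

- it has a marker and its last marker is $|p|-K$, or
- it has no marker and $\operatorname{per}(p)=J$.

Let $\mathcal T$ consist of the paths with no terminal proper prefix. If $p\in\mathcal T$ has last marker $i$, then $|p|-i\le K$. If $p\in\mathcal T$ has no marker, then $\operatorname{per}(p)\le J$. So, for $p=e_1\cdots e_\ell\in\mathcal T$, we can define

$$\lambda(p)=\begin{cases}
\alpha(e_{i+1}\cdots e_\ell)&\text{if }p\text{ has last marker }i,\\
\beta_{J-\operatorname{per}(p)}(p)&\text{if }p\text{ has no marker and }\operatorname{per}(p)\ge4K,\\
L(p)&\text{otherwise.}
\end{cases}$$

When $i=\ell$, the argument of $\alpha$ is the empty path at the end of $p$. Property (T1) is immediate.

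*Proof of (T2).* Terminal paths have singleton labels, by Step 2 and (B1). Let $p\in\mathcal T$ be nonterminal, so that $pe\in\mathcal T$.

If $\lambda(pe)=L(pe)$, use (P0). This covers the case where the last position of $pe$ is a marker. By (B2), it also covers the case where $pe$ has no marker and $\operatorname{per}(pe)\le4K$.

If the last marker of $pe$ is at an earlier position, it is also the last marker of $p$, and Step 2 applies.

In the remaining case neither path has a marker, and $\operatorname{per}(p)\ge\operatorname{per}(pe)-1\ge4K$. By (B1) and (B3),

$$\lambda(p)\subseteq\beta_{J-\operatorname{per}(pe)+1}(p)\Rightarrow_e\lambda(pe).$$

*Proof of (T3).* Use induction on $|p|$, and let $ep\in\mathcal T$. For each proper prefix $p'$ of $p$, the path $ep'$ is nonterminal. By induction, so is $p'$. Hence $p\in\mathcal T$.

The markers of $ep$ are those of $p$, shifted by one, and possibly the position $3K$. There are three cases.

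1. *The path $p$ has a marker.* Then $p$ and $ep$ have the same suffix after their last markers. Their labels agree, and one is terminal iff the other is.
2. *Only $ep$ has a marker.* Its last marker is $3K$, so $|ep|\le4K$ and $|p|<4K$. Thus $p$ is nonterminal and $\lambda(p)=L(p)$.
3. *Neither has a marker.* Then $\operatorname{per}(p)\le\operatorname{per}(ep)\le J$, so $ep$ is terminal if $p$ is. If $\operatorname{per}(p)<4K$, then $\lambda(p)=L(p)$. Otherwise the two paths have the same last $2K$ edges, and (B1) gives $\lambda(ep)\subseteq\lambda(p)$.

#### Step 5: the set $\mathcal T$ is finite

Let $p\in\mathcal T$. Consecutive markers $i<i'$ satisfy $i'-i\le K$, since otherwise the proper prefix of length $i+K$ would be terminal. Hence $w_{i'}<w_i$. So there are at most $\Omega$ markers, and at most $\Omega K$ edges follow the first one.

Now consider a prefix of $p$ with no marker. At its positions $i\ge3K-1$, put

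$$m_i=\min\{w_j:i-K<j\le i\}.$$

A position $i\ge3K$ of this prefix is not a marker, so $w_i\ge m_{i-1}$. Therefore $m_i\ge m_{i-1}$.

Suppose $m_i$ has a constant value $w$ for $a\le i<a+J+K$. List the positions $j$ with $w_j=w$ and $a-K<j<a+J+K$ as $j_1<\dots<j_s$. Then $j_1\le a$, $j_s\ge a+J$, and consecutive positions differ by at most $K$.

Two consecutive occurrences of $w$ together form a path with a period at most $K$, which extends to a line. Successive such lines share an occurrence of $w$, so they are equal by (3). The prefix of length $j_s$ therefore has $\operatorname{per}>J$. This is impossible for a path in $\mathcal T$ with no marker.

Thus the nondecreasing sequence $m_i$ takes each of its at most $\Omega$ values fewer than $J+K$ times. Altogether,

$$|p|\le 3K+\Omega(J+2K).$$

If the graph has $E$ edges, then $\Omega\le E^{2K}$. This proves finiteness and the depth bound, and completes the proof of Theorem 4. ∎

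## 4. From unification to graph systems

Graph systems have only ground lower bounds. A unification problem may also impose constraints such as $Y\sqcap\exists r.Z\sqsubseteq^? X$. To handle these, we record the least rank of a concept lying between the two sides of each subsumption. These numbers will prescribe how far to unfold a solution of a graph system.

Let $\mathcal S$ consist of $\mathcal G$ and all subconcepts occurring in $\Gamma$. Put $M=(\rho+1)|\mathcal S|^2$, where $\rho$ is the number of roles. Consider maps

$$d,\ d_r:\mathcal S\times\mathcal S\to\{0,\dots,M\}\cup\{\infty\},$$

with one map $d_r$ for each role. Write $C\preceq D$ if $d(C,D)<\infty$, and $C\to_r D$ if $d_r(C,D)<\infty$.

The *associated graph system* has vertex set $\mathcal S$, an edge $(C,r,D)$ whenever $C\to_rD$, and

$$L(C)=\{B\in\mathcal B:B\preceq C\},\qquad U(C)=\mathop{\sqcap}\{G\in\mathcal G:C\preceq G\}.$$

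The maps form a *certificate* if the following conditions hold for all concepts in $\mathcal S$.

- **(C1)** The relation $\preceq$ is a preorder containing every constraint of $\Gamma$. Also $C_1\sqcap C_2\preceq C_i$ and $\exists r.C\to_r C$, whenever the left-hand concepts lie in $\mathcal S$.
- **(C2)** If $d(C,D)=0$, then $C\preceq B\preceq D$ for some state $B$.
- **(C3)** If $C\preceq D$ and $D\to_r E$, then $d_r(C,E)\le\min\{d_r(D,E),\,d(C,D)^-\}$.
- **(C4)** If $C$ is not a variable, then $C[U]\sqsubseteq U(C)$.
- **(C5)** If $C$ is not a variable and $k=d_r(C,D)<\infty$, one of the following holds:
  - (o) $C\preceq\exists r.B$ for some $B\in L(D)$;
  - (i) $C=C_1\sqcap C_2$, and $d_r(C_i,D)\le k$ for some $i$;
  - (ii) $C=\exists s.C_1$, $s\trianglelefteq r$, and $d(C_1,D)\le k$;
  - (iii) $C=\exists s.C_1$, and $d_t(C_1,D)\le k$ for some transitive $t$ with $s\trianglelefteq t\trianglelefteq r$.

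Certificates have polynomial size and can be checked in polynomial time.

**Lemma 5.** If $\Gamma$ has a unifier, there is a certificate whose graph system has an exact solution.

*Proof.* Let $\sigma$ be a ground unifier. With $g$ ranging over ground concepts and $\min\emptyset=\infty$, put

$$\begin{aligned}
d(C,D)&=\min\{\operatorname{rk}(g):\sigma C\sqsubseteq g\sqsubseteq\sigma D\},\\
d_r(C,D)&=\min\{\operatorname{rk}(g):\sigma C\sqsubseteq\exists r.g\text{ and }g\sqsubseteq\sigma D\}.
\end{aligned}$$

Ignore the bound $M$ for the moment. We have $C\preceq D$ iff $\sigma C\sqsubseteq\sigma D$, and $C\to_rD$ iff $\sigma C\sqsubseteq\exists r.\sigma D$. Also $U(C)=\operatorname{tp}(\sigma C)$. Thus $C\mapsto\sigma C$ is an exact solution, and (C1) and (C2) hold.

For (C3), every witness for $d_r(D,E)$ is also a witness for $d_r(C,E)$. Further, a witness $g$ for $d(C,D)$ satisfies $g\sqsubseteq\exists r.\sigma E$. Lemma 2 then gives a witness for $d_r(C,E)$ of rank at most $\operatorname{rk}(g)^-$.

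Condition (C4) is the first assertion of Lemma 3 for $\sigma C$. For (C5), take a witness $g$ of rank $k$ and apply Lemma 3 to $\sigma C\sqsubseteq\exists r.g$. Its four alternatives give the four alternatives of (C5), with the same witness $g$ in (i)–(iii).

Finally, at most $M$ positive finite values occur. Renumber them $1,2,\dots$ in increasing order, leaving $0$ and $\infty$ fixed. For finite $j,k$, the inequality $j\le k^-$ means that $j<k$ or $j=k=0$. Hence all conditions are preserved, and the graph system is unchanged. ∎

**Lemma 6.** If the graph system of a certificate has a solution $\pi$, exact or not, then $\Gamma$ has a unifier.

*Proof.* For $C\in\mathcal S$, define ground concepts

$$\tau_0(C)=\pi(C),\qquad
\tau_{k+1}(C)=U(C)\sqcap\mathop{\sqcap}_{r,D\,:\,C\to_rD}\exists r.\tau_{\min(k,\,d_r(C,D))}(D).$$

Since $\pi$ is a solution, $\tau_0(C)\sqsubseteq\tau_1(C)$. Induction on $k$ then gives

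$$\tau_0(C)\sqsubseteq\tau_1(C)\sqsubseteq\tau_2(C)\sqsubseteq\cdots.\tag{4}$$

Put $\tau=\tau_{M+1}$. All finite values of $d_r$ are at most $M$, so

$$\tau(C)=U(C)\sqcap\mathop{\sqcap}_{r,D\,:\,C\to_rD}\exists r.\tau_{d_r(C,D)}(D).\tag{5}$$

*Claim 1. If $C\preceq D$, then $\tau(C)\sqsubseteq\tau_{d(C,D)}(D)\sqsubseteq\tau(D)$.*

The second subsumption follows from (4). If $d(C,D)=0$, the state $B$ from (C2) gives

$$\tau(C)\sqsubseteq U(C)\sqsubseteq B\sqsubseteq\pi(D)=\tau_0(D).$$

Suppose $d(C,D)=k+1$. We check each conjunct of $\tau_{k+1}(D)$. Transitivity of $\preceq$ gives $\tau(C)\sqsubseteq U(C)\sqsubseteq U(D)$. If $D\to_rE$, then (C3), (4) and (5) give

$$\tau(C)\sqsubseteq\exists r.\tau_{d_r(C,E)}(E)\sqsubseteq\exists r.\tau_{\min(k,\,d_r(D,E))}(E).$$

This proves Claim 1.

*Claim 2. If $C\in\mathcal S$ is not a variable, then $\tau(C)\equiv C[\tau]$.*

First we show $\tau(C)\sqsubseteq C[\tau]$. For a constant or $\top$, reflexivity of $\preceq$ gives $U(C)\sqsubseteq C$. For a conjunction, use (C1) and Claim 1. For an existential restriction, use (C1), (5) and (4).

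For the converse, we check each conjunct of (5). Since $\tau(D)\sqsubseteq U(D)$ for all $D$, condition (C4) gives

$$C[\tau]\sqsubseteq C[U]\sqsubseteq U(C).$$

Let $k=d_r(C,D)<\infty$. By (4), (5) and Claim 1, the four cases of (C5) give, respectively:

- (o) $C[\tau]\sqsubseteq U(C)\sqsubseteq\exists r.B\sqsubseteq\exists r.\pi(D)\sqsubseteq\exists r.\tau_k(D)$;
- (i) $C[\tau]\sqsubseteq\tau(C_i)\sqsubseteq\exists r.\tau_k(D)$;
- (ii) $C[\tau]=\exists s.\tau(C_1)\sqsubseteq\exists r.\tau_k(D)$;
- (iii) $C[\tau]=\exists s.\tau(C_1)\sqsubseteq\exists s.\exists t.\tau_k(D)\sqsubseteq\exists r.\tau_k(D)$.

This proves Claim 2.

Put $\sigma X=\tau(X)$ for each variable $X$ of $\Gamma$. By Claim 2 and structural induction, $\sigma C\equiv\tau(C)$ for all $C\in\mathcal S$. By (C1) and Claim 1, $\sigma$ is a unifier. ∎

## 5. The upper bounds

Theorem 4 and Lemmas 5 and 6 give the following characterisation.

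> $\Gamma$ has a unifier if and only if there is a certificate whose graph system satisfies (P0), (P1), and (P2) for every cycle of length at most $|\mathcal S|\,b^3$.

**Proof of Theorem 1(1).** Guess a certificate. Check (C1)–(C5), (P0) and (P1) in polynomial time. Then universally choose a cycle $u$ of length at most $|\mathcal S|b^3$. Compute the relation $R_u\subseteq\mathcal B\times\mathcal B$ of pairs connected by a run over $u$. Condition (P2) is a reachability test in $R_u$, so it also takes polynomial time. This is a $\Sigma_2^p$ algorithm.

The solution given by Theorem 4 has at most exponential role depth. The construction in Lemma 6 adds only polynomially many levels. ∎

**Proof of Theorem 1(3).** For a fixed ontology, $b$ is constant. There are at most $|\mathcal S|^2\,2^{b^2}$ triples $(v,w,R)$ such that $R$ is the run relation of a nonempty path from $v$ to $w$. They can be computed in polynomial time, by starting with single edges and repeatedly appending an edge.

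We can therefore check (P2) for all cycles deterministically. By Theorem 4(1), the characterisation remains correct with this stronger condition. Only the certificate has to be guessed. ∎

## 6. The lower bound

We reduce from the $\Sigma_2^p$-complete problem [15, 16] of deciding sentences

$$\exists x_1\cdots x_l\ \forall y_1\cdots y_m\ \bigvee_{t\in\Theta}t,$$

where $m\ge1$ and each term $t$ is a conjunction of literals.

### Construction

A *track* is a term in $\Theta$ or one of three additional *dummy* tracks. A track *admits* $x_j=c$ if it is a dummy or contains no literal falsified by this choice. It admits an assignment to the $x$-variables if it admits each of its values. Put $\operatorname{ok}(t,i,c)=1$ if $t\in\Theta$ and $y_i=c$ falsifies no literal of $t$. Otherwise put $\operatorname{ok}(t,i,c)=0$.

We use one role $r$ and the constants $A$, $P_{j,c}$, $Y_c$, $H_t$ and $Q_{t,i,c,f}$. Here $t$ ranges over tracks, $1\le j\le l$, $1\le i\le m$, and $c,c',f\in\{0,1\}$. The TBox consists of

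$$\begin{aligned}
H_t&\sqsubseteq A,\\
H_t&\sqsubseteq P_{j,c}&&\text{if }t\text{ admits }x_j=c,\\
Q_{t,i,c,f}&\sqsubseteq Y_c,\\
H_t&\sqsubseteq\exists r.Q_{t,1,c,\operatorname{ok}(t,1,c)},\\
Q_{t,i,c,f}&\sqsubseteq\exists r.Q_{t,i+1,c',\,f\cdot\operatorname{ok}(t,i+1,c')}&&\text{if }i<m,\\
Q_{t,m,c,f}&\sqsubseteq\exists r.H_{t'}&&\text{if }t'\ne t\text{ or }f=1.
\end{aligned}$$

A round of $m+1$ steps from $H_t$ reads an assignment to the $y$-variables. It can always end on any other track. It can return to $H_t$ exactly when $t$ is a term whose $y$-literals are all true.

The unification problem has variables $X$ and $Z_{i,c}$. Form a graph on these variables with all edges

$$X\to Z_{1,c},\qquad Z_{i,c}\to Z_{i+1,c'}\ (i<m),\qquad Z_{m,c}\to X,$$

labelled by $r$. The constraints are:

- $V\sqsubseteq^?\exists r.V'$ for each edge $V\to V'$;
- $X\sqsubseteq^?A$ and $Z_{i,c}\sqsubseteq^?Y_c$;
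- for each $j$,

$$\exists r.(X\sqcap P_{j,0})\sqcap\exists r.(X\sqcap P_{j,1})\ \sqsubseteq^?\ \exists r.(P_{j,0}\sqcap P_{j,1}).\tag{6}$$

The construction takes polynomial time.

**Lemma 7.** A ground substitution $\sigma$ satisfies (6) iff $\sigma X\sqsubseteq P_{j,0}$ or $\sigma X\sqsubseteq P_{j,1}$.

*Proof.* Sufficiency is immediate. For necessity, add to $\mathcal U$ an element that belongs to no constant and whose only successors are $\sigma X\sqcap P_{j,0}$ and $\sigma X\sqcap P_{j,1}$. The result is a model, because every axiom has a constant on its left. By (6) and (1), we get $\sigma X\sqcap P_{j,1-c}\sqsubseteq P_{j,c}$ for some $c$.

In any model, enlarge $P_{j,1-c}$ to the whole domain. This preserves the TBox, does not shrink $\sigma X$, and leaves $P_{j,c}$ unchanged. It follows that $\sigma X\sqsubseteq P_{j,c}$. ∎

### A unifier makes the sentence true

Let $\sigma$ be a ground unifier. By Lemma 7, choose $a\in\{0,1\}^l$ with $\sigma X\sqsubseteq P_{j,a_j}$ for all $j$. On the graph above, put $L(V)=\{B\in\mathcal B:B\sqsubseteq\sigma V\}$ and $U(V)=\top$. Then $\sigma$ is an exact solution.

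Fix $y\in\{0,1\}^m$. Apply Theorem 4(1) to the cycle $X,Z_{1,y_1},\dots,Z_{m,y_m},X$. It gives a state $B\sqsubseteq\sigma X$ with

$$B\sqsubseteq\exists r.\bigl(Y_{y_1}\sqcap\exists r.(\cdots\exists r.(Y_{y_m}\sqcap\exists r.B)\cdots)\bigr).\tag{7}$$

The only states subsumed by $A$ are $A$ and the $H_t$. Since $A\not\sqsubseteq\exists r.\top$, we have $B=H_t$ for some track $t$.

Consider the interpretation whose elements are the $H$- and $Q$-constants. Each element belongs to its own name, and otherwise has exactly the labels and successors listed in its axioms. This is a model of the TBox.

Evaluate $H_t\sqsubseteq P_{j,a_j}$ at the element $H_t$. This shows that $t$ admits $a$. Evaluating (7) there shows that the round reading $y$ can return to $H_t$. Hence $t$ is a term and is true under $(a,y)$. Since $y$ was arbitrary, the sentence is true.

### A true sentence gives a unifier

Let $a$ witness the sentence. On the same graph, put

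$$\begin{aligned}
L(X)&=\{H_t:t\text{ admits }a\},&U(X)&=A\sqcap\mathop{\sqcap}_jP_{j,a_j},\\
L(Z_{i,c})&=\{Q_{t,i,c,f}:t\text{ admits }a,\ f\in\{0,1\}\},&U(Z_{i,c})&=Y_c.
\end{aligned}$$

All dummies admit $a$. Condition (P0) follows from the axioms. Condition (P1) holds because, at the next return to $X$, any two states can move to a dummy track different from both of their tracks.

For (P2), consider a cycle that returns to $X$ exactly $k$ times. We first find a closed run over it.

- If $k=1$, the cycle specifies an assignment $y$. A term true under $(a,y)$ gives a closed run.
- If $k\ge2$, assign the three dummies to the $k$ rounds so that cyclically consecutive rounds get different dummies. This gives a closed run.

Every state can join this run within two returns to $X$. At the first return, move to a dummy different from both the current track and the track needed at the second return. Then move to the needed track at the second return. Thus (P2) holds.

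Theorem 4(2) gives a solution. It satisfies the edge and label constraints directly, and it satisfies (6) by Lemma 7. This proves Theorem 1(2). ∎

## 7. A consequence, and the scope of the result

Unless $\mathrm{NP}=\Sigma_2^p$, unifiable instances do not always have unifiers of polynomial size, even when common subterms are shared. Such a unifier could be guessed, and then verified in polynomial time by adding acyclic definitions for its subterms to the ontology. Under this assumption, no polynomial enlargement of the local unifiers of [1, 2] can be complete for general TBoxes.

As in [1, 2], the ontology is ground and the logic includes $\top$. We make no claim about ontologies containing variables, or about the variant without $\top$ studied in [4, 9].
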